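\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Smooth closing of positive currents]{Smooth Closing of Positive
Currents on Projective Manifolds}
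\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demailly asked whether a closed strongly positive current with algebraic
cohomology class is a limit of effective cycles. We prove that for smooth
strictly positive currents of bidimension $(1,1)$ the answer is yes after an
arbitrarily $\ccal^\infty$-small perturbation of the complex structure. On any
projective manifold $(X,J)$ of dimension $n\ge3$, such a current is a limit of
normalized closed embedded $J_k$-holomorphic curves of degree $O(k^{n-1})$,
where the almost complex structures $J_k$ tend to $J$ exponentially fast with
all derivatives. The curves are obtained by taking zeros of random sections on
the surfaces of a random hyperplane arrangement and subtracting curves along
which these surfaces meet. The sections are designed so that each subtracted
curve is cancelled in part on one surface and in part on another.
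\end{abstract}

\maketitle

\section{Introduction}

In dynamics, in foliation theory and in complex geometry, one often wants to
replace a diffuse invariant object by a closed one. For flows, the closed
objects are periodic orbits, and closing lemmas produce them after a small
perturbation. The difficulty depends strongly on the topology in which the
perturbation must be small (see \cite{Pu,Ir}). Sullivan \cite{Su} showed that
invariant measures of flows and closed positive currents of bidimension $(1,1)$
are instances of a single notion. For these currents, the closed objects are
compact holomorphic curves. The aim of this article is to prove a closing
theorem for them in the $\ccal^\infty$ topology.

The question without perturbation is due to Demailly \cite{De}. Let $X$ be a
projective manifold of dimension $n$, and let $T$ be a closed strongly positive
current of bidimension $(p,p)$ whose class is a real combination of classes of
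subvarieties. Is $T$ a weak limit of positive combinations of subvarieties? He
proved that it is when $p=n-1$; for Hodge forms one can use zeros of random
holomorphic sections \cite{SZ}. Babaee and Huh \cite{BH} found a counterexample
with $p=2$ and $n=4$, and further ones of dimension and codimension greater
than one are given in \cite{AB}. These results leave open the case of curves
in dimension $n\ge3$. The basic examples in that case are the smooth closed
strictly positive $(n-1,n-1)$-forms, which are the $(n-1)$-st powers of the
balanced metrics \cite{Mi}. Complete intersections of Gaussian sections
approximate products of K\"ahler forms, but a balanced metric need not be closed.

Several constructions give surfaces that are holomorphic only in a weaker
sense. The asymptotically holomorphic submanifolds of Donaldson \cite{Do} and
Auroux \cite{Au} lie in classes close to the rays spanned by the powers of a
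symplectic form. Li \cite{Li} and L\^e \cite{Le} realize general classes by
symplectic surfaces, whose tangent planes need not be close to complex lines.
Burago--Ivanov \cite{BI} and De Rosa--Lei--Young \cite{DLY} construct
polyhedral cycles whose tangent planes have approximately a given distribution.
The closest earlier result that we know is that of Cattalani \cite{Ca}, who
approximates closed positive currents by `coarsely holomorphic' curves, which
are nearly complex in an averaged sense. An estimate of that kind does not make
the surfaces holomorphic for any nearby structure. For a $\ccal^\infty$-small
perturbation, one wants the error to be smaller than every power of the
distance between neighboring sheets of the surface.

Our main result achieves this. We call a class {\it algebraic\/} if it is a
real linear combination of classes of algebraic curves.

\begin{theo}\label{main}
Let $(X,J)$ be a projective manifold of dimension $n\ge3$, and let $T$ be a
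smooth closed strictly positive $(n-1,n-1)$-form on $X$ with algebraic class.
Then there are constants $\la,c>0$ and, for all large $k$, smooth almost
complex structures $J_k$ and closed embedded $J_k$-holomorphic curves
$\Sigma_k\subset X$ such that
$$\frac1{\la k^{n-1}}[\Sigma_k]\to T\quad\mbox{weakly},\qquad
\|J_k-J\|_{\ccal^j}\le C_je^{-ck}\quad\mbox{for every } j\ge0\,.$$
Moreover, $J_k=J$ outside a set whose volume tends to $0$.
\end{theo}

The curves $\Sigma_k$ are not asserted to be connected. On a homogeneous
manifold, any closed positive current can be smoothed by averaging over
automorphisms near the identity, and then made strictly positive by adding a
small multiple of a power of a Hodge form. A diagonal argument therefore gives:

\begin{cor}\label{homog}
On a homogeneous projective manifold of dimension at least $3$, every closed
positive current of bidimension $(1,1)$ with algebraic class is a weak limit of
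positive multiples of closed embedded $J_k$-holomorphic curves, with $J_k\to J$
in $\ccal^\infty$.
\end{cor}

Theorem \ref{main} settles the perturbative form of Demailly's problem for
smooth strictly positive forms. It does not settle the original form, since we
do not prove that one can take $J_k=J$. There is a reason not to expect the
implicit function theorem to remove the perturbation. If $n=3$ and $K_X$ is
ample, then curves have negative expected dimension, and a generic almost
complex structure near $J$ has no closed holomorphic curves at all (see
\cite{MS}). The structures $J_k$ are thus very special. The hypothesis on the
class of $T$ cannot be dropped; see the remark at the end of \S\ref{s-perturb}.

We now outline the proof. Let $\om$ be a Fubini--Study form. It is not hard to
approximate $\om^{n-1}+\la T$, for small $\la$, by curves lying on the surfaces
cut out by a large random arrangement of hyperplanes. The problem is to remove
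the term $\om^{n-1}$. This term is the limit distribution of the curves $\ell$
along which the surfaces meet, so we consider cycles of the form
\begin{equation}\label{cycle}
Z=\sum_S[Z_S]-\sum_\ell[\ell]\,,
\end{equation}
where $Z_S$ is the zero set of a section $s_S$ on the surface $S$. The cycle
$Z$ is effective if, near each point of $\ell$, one of the sections vanishes
along $\ell$. We are free to let the choice of this section change as the point
moves along $\ell$. Holomorphic sections do not allow such a change, but
sections with exponentially small $\dbar s_S$ do.

Vanishing along many curves uses up the curvature of the line bundle on $S$. In
\S\ref{s-decomp} we show that the positivity of $T$ lets us distribute the
curves so that some curvature is left on every surface, at every point. In
\S\ref{s-arr} we use the remaining curvature to construct peak sections, in the
manner of Tian \cite{Ti} and Donaldson \cite{Do}. In \S\ref{s-close} we take
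random sums of peak sections and show that $Z$ is smooth and quantitatively
embedded wherever it fails to be holomorphic.

\section{Hyperplane sections of projective manifolds}\label{s-back}

This section fixes notation, states the averaging formula that we need, and
illustrates the cancellation in (\ref{cycle}).

\subsection{Currents and Chern forms}

Throughout, $q=n-1\ge2$. We write $d^c=\frac1{2\pi}\Im\,\partial$ on real
functions, so that $dd^c=\frac i{2\pi}\partial\dbar$. A Hermitian line bundle
$L$ has Chern form $c_1(L)=-dd^c\log|e|^2$, where $e$ is a local holomorphic
frame, and Chern connection $\nabla$. Let $s$ be a smooth section which, near
each point, is either holomorphic and not identically zero, or transverse to
the zero section. Its zero current is given by
\begin{equation}\label{PL}
[Z_s]=c_1(L)+\frac1{2\pi}\,d\,\Im\frac{\nabla s}s
=c_1(L)+dd^c\log|s|^2+\frac1\pi\,d\,\Im\frac{\dbar s}s\,.
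\end{equation}
In the first case this is the Poincar\'e--Lelong formula \cite{GH}, and in the
second it follows from Stokes' theorem.

We fix an embedding $X\subset\CP^N$ and let $\om=c_1(\ocal(1))$ be the
Fubini--Study form. Let $P$ be the space of hyperplanes, and let $P_x\subset P$
consist of those through $x$. Each of these spaces has a unitarily invariant
probability measure $dH$. For $H\in P$, we denote by $h$ a defining linear form
of norm one, viewed as a section of $\ocal(1)$ over $X$; thus $|h|\le1$. For
$\HH=(H_1,\dots,H_j)$ we put $X_\HH=X\cap H_1\cap\dots\cap H_j$.

\subsection{Weighted averages of hyperplane sections}

Let $\La_x$ be the space of real $(1,1)$-forms at $x\in X$. For $H\in P_x$ we
set
\begin{equation}\label{theta}
\theta(H)=c_N\,dd^c|h|^2(x)\in\La_x\,,
\end{equation}
where $c_N>0$ is chosen so that $\int_{P_x}\theta(H)\,dH=\om$. Up to positive
factors, the $\theta(H)$ are exactly the forms $i\,a\wedge\bar a$ with $a$ a
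$(1,0)$-covector. In particular, they span $\La_x$.

\begin{lem}\label{KR}
Let $f$ be a smooth function on $P^j\times X$, where $1\le j\le n$. The current
$\int_{P^j}f(\HH,\cdot)[X_\HH]\,d\HH$ is the smooth form whose value at $x$ is
$$\int_{P_x^j}f(\HH,x)\,\theta(H_1)\wedge\dots\wedge\theta(H_j)\,d\HH\,.$$
\end{lem}

\begin{proof}
Let $h_1,\dots,h_j$ be independent standard Gaussian linear forms. We use the
Kac--Rice formula, which follows from the coarea formula as in \cite[\S4]{BSZ}.
It expresses the expected current at $x$ as the density of
$(h_1(x),\dots,h_j(x))$ at $0$, times the conditional expectation of
$f\bigwedge_\nu\frac i2\nabla h_\nu\wedge\overline{\nabla h_\nu}$. The density
is constant. The conditioned $h_\nu$ are independent standard Gaussian forms
vanishing at $x$, and their norms are independent of their directions. This
gives the formula up to the $j$-th power of a constant. The constant is $1$,
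since $\int_P[X_H]\,dH=\om$ by (\ref{PL}).
\end{proof}

The same formula holds, with a wedge product, when $f(\HH,\cdot)$ is a
differential form.

\subsection{A model example}

Let $(x,y,t)$ be coordinates on $\C^3$, and let $\ell$ be the $t$-axis. Choose
smooth functions $a(t)$ and $b(t)$ that vanish for $\Re t<1$ and for
$\Re t>-1$, respectively. Consider the zeros of $x-a(t)$ on the plane $y=0$ and
the zeros of $y-b(t)$ on the plane $x=0$. Near each point of $\ell$, one of
these two zero sets coincides with $\ell$. Their sum minus $[\ell]$ is the
single surface $t\mapsto(a(t),b(t),t)$, which passes from one plane to the
other. The cycle (\ref{cycle}) passes between the surfaces $S$ in this way.

\section{Decomposition of positive forms}\label{s-decomp}

From now on, $T$ is as in Theorem \ref{main}. For $G\in P^{q-1}$ and $H\in P$,
we let $G\vee_iH\in P^q$ be the tuple obtained by inserting $H$ in the $i$-th
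place.

\begin{theo}\label{decomp}
There exist a real linear combination $\ga$ of Chern forms of Hermitian line
bundles on $X$, smooth real functions $u$ on $P^{q-1}\times X$ and
$m_1,\dots,m_q$ on $P^q\times X$, and a constant $c_0>0$, such that the forms
$\ga_G=\ga+dd^cu(G,\cdot)$ satisfy:
\begin{enumerate}
\item[i)] $T=\int_{P^{q-1}}[X_G]\wedge\ga_G\,dG$;
\item[ii)] $m_1+\dots+m_q=0$;
\item[iii)] for all $i$, all $G\in P^{q-1}$ and all $x\in X_G$,
$$\frac1q\ga_G(x)-\int_{P_x}m_i(G\vee_iH,x)\,\theta(H)\,dH\ \ge\ c_0\,\om\,.$$
\end{enumerate}
\end{theo}

The inequality in (iii) holds on the whole of $T_xX$, and also when $X_G$ is
singular. This will make our estimates uniform in $G$.

The proof rests on a fact of linear algebra. We identify
$\operatorname{Sym}^q\La_x$ with the symmetric tensors in $\La_x^{\otimes q}$,
and we write $\wedge$ for the wedge product map on tensors. Let $K_x$ be the
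closed convex cone generated by the symmetric products
$\theta(H_1)\cdots\theta(H_q)$, and let
$$\kappa(x)=\int_{P_x^{q-1}}\theta(H_1)^2\,\theta(H_2)\cdots\theta(H_{q-1})\,
d\HH\ \in K_x\,.$$
Note that $\wedge\kappa=0$.

\begin{lem}\label{finsler}
Let $t$ be a continuous section of $\operatorname{Sym}^q\La$ such that $\wedge
t$ is strictly positive. If $C$ is large, then $t(x)+C\kappa(x)$ is an interior
point of $K_x$ for all $x$.
\end{lem}

\begin{proof}
We argue as in Finsler's lemma on quadratic forms. Consider the compact set of
pairs $(x,\Phi)$, where $\Phi$ is a symmetric $q$-linear form of norm one on
$\La_x$ that is nonnegative on $K_x$. We must show that $\Phi(t+C\kappa)>0$ for
all such pairs. Since $\Phi(\kappa)\ge0$, it is enough by compactness to show
that $\Phi(\kappa)=0$ implies $\Phi(t)>0$.

If $\Phi(\kappa)=0$, then $\Phi$ vanishes on the integrand defining $\kappa$.
Extend $\Phi$ complex multilinearly, and abbreviate $a\wedge\bar b$ to $a\bar
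b$. Then $\Phi(a\bar a,a\bar a,\dots)=0$, whatever the other arguments are.
Polarizing in $a$ and in $\bar a$, and using the symmetry of $\Phi$, we get
$$\Phi(a_1\bar b_1,a_2\bar b_2,\dots)+\Phi(a_2\bar b_1,a_1\bar b_2,\dots)=0\,.$$
Hence $\Phi(a_1\bar b_1,\dots,a_q\bar b_q)$ is alternating in the $a_\nu$, and
by symmetry also in the $b_\nu$. Thus $\Phi=\Phi_0\circ\wedge$, where $\Phi_0$
is a nonzero linear functional on $(q,q)$-forms that is nonnegative on the
products $\theta(H_1)\wedge\dots\wedge\theta(H_q)$. Since $q=n-1$, these
products generate the cone of positive forms. The form $\wedge t$ is interior
to that cone, so $\Phi(t)>0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{decomp}:\/} We construct the functions on
the compact incidence manifolds $\{(\HH,x):x\in X_\HH\}$ and extend them
smoothly to $P^j\times X$. For a function $f$ on $P_x^j$, define its moment
$$Mf=\int_{P_x^j}f\;\theta(H_1)\otimes\dots\otimes\theta(H_j)\,d\HH\ \in\
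\La_x^{\otimes j}\,.$$
The operator $Q\alpha=\int_{P_x}\langle\alpha,\theta\rangle\theta\,dH$ on
$\La_x$ is invertible, because the $\theta(H)$ span. Hence
$(R\alpha)(H)=\langle Q^{-1}\alpha,\theta(H)\rangle$ defines a right inverse
$R$ of $M$ for $j=1$, and $R^{\otimes j}$ is a right inverse in general. These
operators are smooth in $x$.

By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, the
class of $T$ is that of $\ga\wedge\om^{q-1}$, with $\ga$ as in the statement.
By the $\partial\dbar$-lemma, $T=\ga\wedge\om^{q-1}+dd^cU$ for a smooth real
$(q-1,q-1)$-form $U$. Write $U=\wedge\tilde U$ with $\tilde U$ a smooth
symmetric tensor, and let $u_0$ be an extension of $R^{\otimes(q-1)}\tilde U$
that is symmetric in $G$. We put
$$u(G,x)=u_0(G,x)+C\sum_{\nu=1}^{q-1}|h_\nu(x)|^2\,,\qquad
G=(H_1,\dots,H_{q-1})\,.$$
The added term vanishes on $X_G$, so $U=\int u(G,\cdot)[X_G]\,dG$ by Lemma
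\ref{KR}. This proves (i), for any $C$.

Define functions $g_i$ on $P_x^q$ by
$$g_i(G\vee_iH)=\tfrac1q\big(R\,\ga_G(x)\big)(H)\,,\qquad g=g_1+\dots+g_q\,.$$
The function $g$ is symmetric, and $\wedge Mg=T$ by (i) and Lemma \ref{KR}. By
(\ref{theta}), we have $Mg=t+C(q-1)c_N^{-1}\kappa$ with $t$ independent of $C$.
Using Lemma \ref{finsler}, we fix $C$ so that $Mg$ is interior to $K_x$ for all
$x$.

Next we find a smooth function $v>0$ on the incidence manifold with $Mv=Mg$.
For fixed $x$, the moments of the smooth positive symmetric functions form a
convex dense subset of $K_x$, which therefore contains the interior of $K_x$.
This gives $v$ over one point. We extend it to nearby points and add
$R^{\otimes q}(Mg-Mv)$, which is small there. A partition of unity on $X$ then
gives a global $v$.

Let $f=g-v$, and let $E_i$ denote the projection $RM$ acting on the variable
$H_i$ alone. Then $E_q\cdots E_1f=R^{\otimes q}Mf=0$. Consequently
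$$f=\sum_{i=1}^qf_i\,,\qquad f_i=(1-E_i)E_{i-1}\cdots E_1f\,,\qquad
\int_{P_x}f_i\,\theta(H_i)\,dH_i=0\,.$$
We set $m_i=g_i-f_i-v/q$. The sum of the $m_i$ is $g-f-v=0$, and we extend them
so that this persists. The left side of (iii) equals
$\frac1q\int_{P_x}v\,\theta(H)\,dH$, which is at least $\frac1q(\min v)\,\om$.
\qed

\section{Random arrangements and peak sections}\label{s-arr}

In what follows, $c$ and $C$ denote positive constants independent of $k$. We
write
$$a\preceq b\quad\mbox{if}\quad a\le e^{Ck^{2/3}}b\,,\qquad\qquad
\rho=e^{-k^{3/4}}\,.$$
Thus $\preceq$ ignores powers of $k$, the factors that it ignores are
negligible compared with powers of $\rho$, and $e^{-ck}$ is smaller than every
power of $\rho$. An event holds {\it with high probability\/} if its
probability tends to $1$ as $k\to\infty$.

\subsection{The arrangement}

We choose $qk$ independent random hyperplanes, $k$ of each of the colors
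$1,\dots,q$.

\begin{defin}
A {\it surface of type $i$} is an intersection $S=X_G$, where $G$ consists of
one hyperplane of each color other than $i$. An {\it edge\/} is the
intersection of $X$ with any $q$ of the hyperplanes. An edge is {\it marked\/}
if these have different colors. A {\it vertex\/} is a point of $X$ that lies on
$n$ of the hyperplanes.
\end{defin}

There are $k^{q-1}$ surfaces of each type and $k^q$ marked edges. A marked edge
lies on one surface of each type.

\begin{lem}\label{genpos}
There is a constant $A\ge1$ such that the following holds with high
probability. If $j\le n+1$ distinct hyperplanes of the arrangement satisfy
$|h_\nu(x)|\le k^{-A}$ at a point $x\in X$, then $|\nabla
h_1\wedge\dots\wedge\nabla h_j|(x)\ge k^{-A}$. In particular, $j\le n$.
\end{lem}

\begin{proof}
The function $F(\HH)=\min_x\big(\sum|h_\nu|+|\nabla h_1\wedge\dots\wedge\nabla
h_j|\big)$ on $P^j$ is continuous and semialgebraic. By Bertini's theorem, its
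zeros lie in a proper algebraic subset. The \L ojasiewicz inequality \cite{BCR}
then shows that $\{F\le t\}$ has measure at most $Ct^c$. Take $t=(n+2)k^{-A}$
and sum over the $O(k^{n+1})$ tuples.
\end{proof}

We assume from now on that the conclusion of the lemma holds. By the inverse
function theorem, the $h_\nu$ that are at most $k^{-A}$ at a point form part of
a coordinate system on a ball of radius $k^{-C}$, with distortion at most
$k^C$. Hence the surfaces and edges are smooth, their tangent planes have
Lipschitz constant at most $k^C$, and
\begin{equation}\label{dist}
\dist(x,X_\HH)\le k^C\max_\nu|h_\nu(x)|
\end{equation}
for every tuple $\HH$ of at most $n$ hyperplanes of the arrangement. We shall
also use that an edge can be covered by $Ct^{-2}$ balls of radius $t$, and a
surface by $Ct^{-4}$ such balls. This follows from Lelong's lower bound for the
volume of a subvariety in a ball.

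\subsection{Sharing the edges}

We fix $\la>0$ so small that the functions
$$b_i=\tfrac12+\la(q-1)m_i\qquad(1\le i<q)$$
take values in $[\frac14,\frac34]$, and we put $\eta=\min(\frac18,\frac12\la
c_0)$. Each marked edge $\ell=X_\HH$ is given independent uniform labels
$\iota\in\{1,\dots,q-1\}$ and $\tau\in[0,1]$. The surfaces of types $\iota$ and
$q$ through $\ell$ are called the {\it carriers\/} of $\ell$. They will be
responsible for the open subsets
\begin{equation}\label{parts}
\{x\in\ell:\tau<b_\iota(\HH,x)+\eta/2\}\quad\mbox{and}\quad
\{x\in\ell:\tau>b_\iota(\HH,x)-\eta/2\}\,,
\end{equation}
respectively. These two sets cover $\ell$, with a Lebesgue number independent
of $k$. An unmarked edge has no carriers.

Let $w_i=1/(q-1)$ for $i<q$ and $w_q=1$, so that $\sum w_i=2$. To a surface
$S=X_G$ of type $i$ we attach the closed form
\begin{equation}\label{beta}
\beta_S=\frac{w_i}2\,\om+\frac\la q\,\ga_G
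\end{equation}
and a Hermitian line bundle $L_S$ on $X$ with $c_1(L_S)=k\beta_S+O(1)$. To
obtain $L_S$, write $k(\frac{w_i}2\om+\frac\la q\ga)$ as a combination of
finitely many fixed Chern forms, round the coefficients to integers, and
multiply the resulting metric by $e^{-k\la u(G,\cdot)/q}$.

Choose a $k^{-1}$-dense set $\ncal_S\subset S$ with $O(k^4)$ points, depending
only on $G$. For $p\in\ncal_S$, let $I(p)$ be the set of hyperplanes $H$ of
color $i$ such that $S$ is a carrier of the edge $S\cap H$ and the labels of
this edge satisfy
$$\tau\le b_\iota(G\vee_iH,p)+\eta\quad\mbox{if }i<q\,,\qquad\quad
\tau\ge b_\iota(G\vee_iH,p)-\eta\quad\mbox{if }i=q\,.$$
Given $G$, the $k$ hyperplanes of color $i$, together with these labels, are
independent and identically distributed. By Theorem \ref{decomp}(ii), the
conditional probability that a given $H$ belongs to $I(p)$ is, in both cases,
\begin{equation}\label{prob}
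a(H)=\frac{w_i}2+w_i\eta+\la\,m_i(G\vee_iH,p)\,.
\end{equation}

\subsection{Peak sections}

For each $p\in X$ we use holomorphic coordinates $z=(z_1,\dots,z_n)$ centered
at $p$, obtained by translation from a fixed finite atlas.

\begin{lem}\label{peak}
For every sufficiently small fixed $r>0$, the following holds with high
probability. For each surface $S$ and each $p\in\ncal_S$, there is a
holomorphic section $\sigma_p$ of $L_S$ on the ball $\{|z|<3r\}\subset X$ which
is the product of $\prod_{H\in I(p)}h$ and a nowhere vanishing section, and
which satisfies
$$e^{-Ck|z|^2}\prod_{H\in I(p)}\min(1,k^A|h|)\ \preceq\ |\sigma_p|\ \preceq\
e^{-ck|z|^2}\,.$$
\end{lem}

\begin{proof}
With $a$ as in (\ref{prob}), put
$$\bar a=\int_Pa(H)\,dH\,,\qquad V(x)=\int_Pa(H)\log|h(x)|^2\,dH\,.$$
The function $V$ is smooth, with bounds independent of $G$ and $p$. Indeed, we
can move $x$ to a fixed point by a unitary map depending smoothly on $x$, and
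the derivatives then fall on $a$. By (\ref{PL}) and Lemma \ref{KR},
\begin{equation}\label{ddV}
dd^cV(p)=\int_{P_p}a(H)\theta(H)\,dH-\bar a\,\om\,.
\end{equation}

Fix $G$, $p$ and $x$. The sum $\sum_{H\in I(p)}\log\max(|h(x)|,k^{-A})^2$ is a
sum of $k$ independent variables of size $O(\log k)$, each with mean
$V(x)+O(k^{-1})$. By Hoeffding's inequality, it equals $kV(x)+O(k^{2/3})$
outside an event of probability $O(\exp(-ck^{1/3}/\log^2k))$. The sum is
Lipschitz in $x$ with constant $O(k^{A+1})$. We may therefore take a union
bound over a net of points $x$, and over $S$ and $p$. The cardinality of $I(p)$
is treated in the same way. Thus, with high probability, $\#I(p)=k\bar
a+O(k^{2/3})$ and
\begin{equation}\label{product}
\prod_{H\in I(p)}|h|^2=e^{kV+O(k^{2/3})}\prod_{H\in I(p)}\min(1,k^A|h|)^2
\end{equation}
on all of $X$, for all $S$ and $p$.

Let $e$ be a frame of $L_S\otimes\ocal(-\#I(p))$ near $p$ that is a product of
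powers of fixed frames, and let $\psi=-k^{-1}\log|e|^2-V$. This function is
uniformly bounded in $\ccal^3$. By (\ref{beta})--(\ref{ddV}) and Theorem
\ref{decomp}(iii),
$$dd^c\psi(p)=\beta_S-\int_{P_p}a(H)\theta(H)\,dH+o(1)\ \ge\ \big(\la
c_0-\eta-o(1)\big)\,\om\,.$$
Multiplying $e$ by the exponential of a holomorphic quadratic polynomial, we
remove the pluriharmonic part of the $2$-jet of $\psi$ at $p$. Then
$c|z|^2\le\psi\le C|z|^2$ on a ball of fixed radius. By (\ref{product}), the
section $\sigma_p=e\prod_{H\in I(p)}h$ has the required properties.
\end{proof}

We fix $r$ so small that, in addition, each $b_i(\HH,\cdot)$ varies by less
than $\eta/2$ on each ball $\{|z|<3r\}$. Cauchy's estimates on balls of radius
$1/k$ give
\begin{equation}\label{cauchy}
|\nabla^j\sigma_p|\preceq e^{-ck|z|^2}\qquad(|z|\le 5r/2)
\end{equation}
for each $j$, with $c$ independent of $j$.

\section{Closing the current}\label{s-close}

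We now fix an arrangement and labels for which Lemmas \ref{genpos} and
\ref{peak} hold.

\subsection{Random sections}

We shall cut off $\sigma_p$ across a very thin shell $r_p\le|z|\le r_p+\rho$,
where $r_p\in[r,2r]$. Let
$$W=\bigcup_S\ \bigcup_{p\in\ncal_S}\{x\in S:r_p\le|z(x)|\le r_p+\rho\}\,,$$
and let $\Gamma$ be the set of points of the edges at distance at most $\rho^2$
from $W$. The radii can be chosen so that:
\begin{enumerate}
\item[a)] the vertices are at distance at least $k^{-C}$ from $W$;
\item[b)] $\Gamma$ is covered by $\preceq\rho^{-1}$ balls of radius $\rho$.
\end{enumerate}
To see this, choose the $r_p$ uniformly at random. There are only polynomially
many vertices and shells, so (a) holds with high probability. The edges are
covered by $\preceq\rho^{-2}$ balls of radius $\rho$, and each ball comes
within $\rho^2$ of a given shell with probability $O(\rho)$. Markov's
inequality gives (b).

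It follows from (a) and (\ref{dist}) that, for some constant $B\ge A$,
\begin{equation}\label{few}
\mbox{if $\dist(x,W)\le\rho$, then $|h(x)|<k^{-B}$ for at most $q$
hyperplanes.}
\end{equation}

Let $\chi_p=\chi\big((|z|-r_p)/\rho\big)$, where $\chi$ is a fixed smooth
function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We define a
smooth section of $L_S$ by
$$s_S=\sum_{p\in\ncal_S}\chi_p\,\big(\xi_{p0}+\xi_{p1}z_1+\dots+
\xi_{pn}z_n\big)\,\sigma_p\,,$$
where all the coefficients $\xi$ are independent and uniform in the unit disc.
Derivatives of $\chi_p$ cost powers of $\rho$, and they occur only where
$\sigma_p$ is exponentially small. Hence (\ref{cauchy}) gives
\begin{equation}\label{bounds}
\|s_S\|_{\ccal^j}\preceq1\,,\qquad\|\dbar s_S\|_{\ccal^j}\le C_je^{-ck}\,,
\end{equation}
with $c$ independent of $j$. The restriction of $s_S$ to $S$ is holomorphic
outside $W$.

If $S$ is a carrier of $\ell=S\cap H$, then {\it $s_S$ vanishes on the part
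{\rm(\ref{parts})} of $\ell$ for which $S$ is responsible.} Indeed, if the
support of $\chi_p$ meets that part, then $H\in I(p)$ by the choice of $r$, and
so $h$ divides $\sigma_p$.

We write $\nabla^S$ for the covariant derivative along $S$.

\begin{lem}\label{trans}
With high probability, the following hold for all surfaces $S$.
\begin{enumerate}
\item[i)] Let $\ell\subset S$ be an edge and let $x\in\Gamma\cap\ell$. Then
$|s_S(x)|+|\nabla^Ss_S(x)|\ge\rho$. If $S$ is not a carrier of $\ell$, then
$|s_S(x)|\ge\rho$.
\item[ii)] If $x\in W\cap S$ is at distance at least $\rho^2$ from the edges,
then $|s_S(x)|+|\nabla^Ss_S(x)|\ge\rho^7$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantities to be bounded have Lipschitz constants $\preceq1$ on $S$, so it
suffices to examine nets. Given $x\in S$, we choose $p\in\ncal_S$ within
distance $k^{-1}$ of $x$, and we condition on the coefficients of all the other
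peaks. Note that $\chi_p=1$ near $x$.

For (i), write $\ell=S\cap H$. By (\ref{few}), the hyperplanes not containing
$\ell$ have $|h(x)|\ge k^{-B}$, and at most $n$ of them have $|h(x)|\le
k^{-A}$. If $H\notin I(p)$, which is always so when $S$ is not a carrier, then
Lemma \ref{peak} gives $|\sigma_p(x)|\succeq1$. If $H\in I(p)$, then
$|\sigma_p/h|(x)\succeq1$, and so $|\nabla^S\sigma_p(x)|\succeq1$ by Lemma
\ref{genpos}. In either case, varying $\xi_{p0}$ shows that the relevant
quantity is $\preceq\rho$ with probability $\preceq\rho^2$. By (b), a
$2\rho$-net in $\Gamma\cap\ell$ needs only $\preceq\rho^{-1}$ points. So (i)
fails with probability $\preceq\rho$.

For (ii), the hyperplanes not containing $S$ have $|h(x)|\succeq\rho^2$ by
(\ref{dist}). By (\ref{few}), at most one of them has $|h(x)|<k^{-B}$. Hence
$|\sigma_p(x)|\succeq\rho^2$. Let $f=\xi_{p0}+\sum\xi_{p\nu}z_\nu$. The vector
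$(f(x),df|_{T_xS})\in\C^3$ has bounded density. The $1$-jet of $f\sigma_p$
along $S$ is obtained from it by a triangular map with diagonal entries
$\sigma_p(x)$. Therefore $|s_S(x)|+|\nabla^Ss_S(x)|\preceq\rho^7$ has
probability $\preceq(\rho^7/\rho^2)^6=\rho^{30}$. A $\rho^7$-net needs
$O(\rho^{-28})$ points, so (ii) fails with probability $\preceq\rho^2$.
\end{proof}

The following two properties hold almost surely. First, by Sard's theorem,
$s_S|_S$ is transverse to zero off the edges, since some $\chi_p\sigma_p$ is
nonzero at each such point. Second, on a countable dense subset of each edge
$\ell\subset S$, we have $(s_S,\nabla^Ss_S)\ne0$, and $s_S\ne0$ if $S$ is not a
carrier. This follows by varying $\xi_{p0}$ as above. Thus $s_S|_S$ vanishes
along an open piece of $\ell$ only if $S$ is a carrier, and then only to first
order.

\subsection{The cycle}

Suppose that these two properties and the conclusions of Lemma \ref{trans}
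hold. Let $Z_S$ be the zero set of $s_S|_S$, and define $Z$ by (\ref{cycle}),
where $\ell$ runs over the marked edges.

\begin{lem}\label{structure}
The currents $[Z_S]$ are well defined and closed. Outside $W$, the cycle $Z$ is
a reduced complex analytic curve. On the ball of radius $\rho^8$ about a point
$x_0\in W$, either $Z=0$, or $Z=[Z_S]$ for a single surface $S$, and
$|\nabla^Ss_S|\ge\rho^7/2$ on the part of $Z_S$ in this ball.
\end{lem}

\begin{proof}
Let $x_0\in W$. Suppose first that $x_0$ is at distance at least $\rho^2$ from
the edges. By (\ref{dist}), the ball meets only one surface, and the assertion
follows from Lemma \ref{trans}(ii) and (\ref{bounds}).

Otherwise, $x_0$ is within $\rho^2$ of a point $x\in\Gamma\cap\ell$, for some
edge $\ell$. Let $B_x$ be the ball of radius $2\rho^2$ about $x$. By
(\ref{few}), the only hyperplanes that meet $B_x$ are those defining $\ell$.
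Hence no other edge meets $B_x$, and every surface that meets $B_x$ contains
$\ell$. By Lemma \ref{trans}(i) and (\ref{bounds}), the surfaces that are not
carriers contribute no zeros in $B_x$. In particular, $Z=0$ there if $\ell$ is
unmarked.

If $\ell$ is marked, then its carriers $S'$ and $S''$ satisfy
$|s_S|+|\nabla^Ss_S|\ge\rho/2$ in $B_x$. One of them, say $S'$, is responsible
for a fixed neighborhood of $x$ in $\ell$, so $s_{S'}$ vanishes on that
neighborhood. The derivative of $s_{S'}|_{S'}$ at $x$ has norm at least $\rho$
and is complex linear up to $O(e^{-ck})$, while the second derivatives are
$\preceq1$. It follows that $[Z_{S'}]=[\ell]$ in $B_x$. Hence $Z=[Z_{S''}]$ in
$B_x$, as required.

In both cases, each $s_S|_S$ is transverse to zero near $W$. Elsewhere it is
holomorphic and not locally zero. Thus $[Z_S]$ is defined and satisfies
(\ref{PL}).

Outside $W$, the cycle $Z$ is a holomorphic chain. A local branch that is not
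contained in an edge lies on only one surface and has multiplicity one. An
unmarked edge has multiplicity zero. Along a piece of a marked edge, each
carrier contributes $0$ or $1$, and at least one of them contributes $1$. So
the multiplicity of $Z$ there is $0$ or $1$.
\end{proof}

\subsection{The limit distribution}

Let $D_S=\prod\min(1,k^A|h|)$, where the product is over the hyperplanes not
containing $S$. By Lemma \ref{genpos}, at most two factors are less than $1$ at
any point of $S$, and the corresponding $h$ are local coordinates on $S$ with
polynomial distortion. Therefore $\int_SD_S^{-1}\om^2\le k^C$. Averaging over
the coefficient $\xi_{p0}$ of a nearby peak, we obtain
$$\E|s_S(x)|^{-1}\le C|\sigma_p(x)|^{-1}\preceq D_S(x)^{-1}\qquad(x\in S)\,.$$
By Markov's inequality, with high probability $\int_S|s_S|^{-1}\om^2\preceq1$
for all $S$. Jensen's inequality and (\ref{bounds}) then give
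$$\int_S\Big(\big|\log|s_S|\big|+\frac{|\dbar s_S|}{|s_S|}\Big)\,\om^2
=O(k^{2/3})\,.$$
By (\ref{PL}), for each smooth $2$-form $\phi$ on $X$,
\begin{equation}\label{onS}
\frac1k\big([Z_S],\phi\big)=\int_S\beta_S\wedge\phi+O(k^{-1/3})\,,
\end{equation}
uniformly in $S$.

We now let the arrangement vary again. The average of $\int_\ell\phi$ over the
marked edges has variance $O(1/k)$, since its terms are bounded, and two terms
are independent unless they involve a common hyperplane. The same is true of
the average of $\int_S\beta_S\wedge\phi$ over the surfaces of a given type.
Their means are given by Lemma \ref{KR} and Theorem \ref{decomp}(i). Together
with (\ref{beta}) and (\ref{onS}), this shows that
\begin{equation}\label{limit}
\frac1{k^q}(Z,\phi)\ \longrightarrow\
\int_X\Big[\sum_{i=1}^q\Big(\frac{w_i}2\,\om^q+\frac\la q\,T\Big)-\om^q\Big]
\wedge\phi\ =\ \la\int_XT\wedge\phi
\end{equation}
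in probability.

For each large $k$, we select an outcome for which all the preceding
conclusions hold, in such a way that (\ref{limit}) holds for a countable dense
set of forms $\phi$ containing $\om$. By Lemma \ref{structure} and
(\ref{bounds}), the oriented tangent planes of $Z$ are exponentially close to
complex lines. Hence the mass of $Z$ is at most $2(Z,\om)=O(k^q)$, and
$k^{-q}Z\to\la T$ weakly.

\subsection{Perturbation of the complex structure}\label{s-perturb}

Let $\Pi\subset T_xX$ be an oriented plane close to a complex line, and let
$j_\Pi$ be the rotation of $\Pi$ by a right angle. The vectors $e-Jj_\Pi e$,
for $e\in\Pi$, form a complex line. Let $\mu_\Pi$ be the antilinear
endomorphism of $T_xX$ that vanishes on the orthogonal complement of this line
and satisfies
$$\mu_\Pi(e-Jj_\Pi e)=e+Jj_\Pi e\qquad(e\in\Pi)\,.$$
It depends smoothly on $\Pi$ and vanishes when $\Pi$ is a complex line. The
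structure $(1+\mu_\Pi)J(1+\mu_\Pi)^{-1}$ restricts to $j_\Pi$ on $\Pi$.

\medskip\noindent{\it Proof of Theorem \ref{main}:\/} Applying this
construction to the tangent planes of $Z$, we get a tensor $\mu_Z$ along $Z$
that is supported in $W$. Near a point of $Z\cap W$, Lemma \ref{structure}
shows that $Z$ is cut out by $q-1$ holomorphic equations $h_\nu=0$ and by
$s_S=0$. The differential of this system has a right inverse of norm at most
$\rho^{-8}$. By (\ref{bounds}) and the implicit function theorem, $Z$ is a
single graph in a ball of radius $\rho^{C}$, and the derivatives of order $j$
of this graph are at most $\rho^{-C_j}$. The tensor $\mu_Z$ is a smooth
function of the differentials of the equations, and it vanishes when $\dbar
s_S=0$. So its $\ccal^j$ norm on the graph is at most $\rho^{-C_j}e^{-ck}$.

Cover $Z\cap W$ by such balls with bounded overlap. In each of them, extend
$\mu_Z$ so that it is constant, in holomorphic coordinates, along the fibers of
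the graph projection. Combine these extensions using cutoff functions at scale
$\rho^C$ whose sum is $1$ on $Z\cap W$. The result is a smooth antilinear
tensor $\mu$ on $X$ which equals $\mu_Z$ along $Z$, vanishes near the singular
points of $Z$, and satisfies
$$\|\mu\|_{\ccal^j}\le\rho^{-C_j}e^{-ck}\le C_j'e^{-ck/2}\,.$$
Its support lies within $\rho^8$ of the surfaces, and so has volume
$\preceq\rho^{16}$. The cycle $Z$ is a closed reduced holomorphic curve for
$J_k'=(1+\mu)J(1+\mu)^{-1}$.

It remains to remove the singular points of $Z$. There are finitely many, and
$J_k'=J$ near them. Let $F:\Sigma\to X$ be the normalization of $Z$. Around
each preimage of a singular point, choose a small disc with coordinate $\zeta$.
In holomorphic coordinates on $X$, add to $F$ a map $v_0+v_1\zeta$, multiplied
by a cutoff function equal to $1$ near $\zeta=0$. If the vectors
$v_0,v_1\in\C^n$ are small, then double points and critical points can occur
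only near the centers of the discs. Since $n\ge3$, a generic choice leaves
none.

We thus obtain an embedded surface $\Sigma_k$. It is $J_k'$-holomorphic except
on finitely many fixed annuli, on which $F$ was already an embedding with image
disjoint from the rest of the curve. We correct the structure near these annuli
by the same procedure as above, and call the result $J_k$. Here $k$ is fixed
and the vectors are as small as we please. We may therefore arrange that
$\|J_k-J_k'\|_{\ccal^k}\le e^{-k}$, that the support of $J_k-J_k'$ has volume
at most $1/k$, and that $|([\Sigma_k]-Z,\phi)|\le\|\phi\|_{\ccal^1}$ for all
$\phi$. The theorem now follows from (\ref{limit}). \qed

\begin{rem}
Theorem \ref{main} is false without the hypothesis on the class. Let $X=E^n$
with $E=\C/(\Z+\alpha\Z)$, where $\alpha$ is a nonreal algebraic number of
degree at least $3$. Suppose that curves $\Sigma_k$ satisfy the conclusion of
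the theorem. The periods of the forms $dz_\mu\wedge dz_\nu$ over $\Sigma_k$ are
then $O(k^{n-1}e^{-ck})$. They are also combinations of $1,\alpha,\alpha^2$
with integer coefficients of size $O(k^{n-1})$. By Liouville's inequality, they
vanish for large $k$. Thus $[\Sigma_k]$ is a Hodge class, and the class of $T$
is algebraic. But $X$ has Picard number $n(n+1)/2<n^2$, so most constant
positive forms have non-algebraic classes.
\end{rem}

\end{document}
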